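# Nice subarrangements of reflection arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoge and Röhrle determined which complex reflection arrangements are nice. We determine all nice *subarrangements*, and all their nice partitions, for every irreducible complex reflection group of rank at least 5 and for every group $G(r,p,\ell)$. They are built by three explicit operations. They are all free, and they are inductively factored exactly when they have no localization of type $G(m,m,3)$ with $m\ge3$. We also find the largest size of an irreducible nice subarrangement of $\mathcal A(G(r,r,\ell))$.

## 1. Introduction

An *arrangement* over a field $\mathbb K$ is a finite set of nonzero linear forms, each taken up to a scalar. A *flat*, or localization, is its intersection with a linear space of forms. *Lines* and *planes* are flats of rank 2 and 3. Isomorphisms are linear isomorphisms between spans. *Irreducible* means that the matroid is connected.

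We call the blocks of a partition *colours*. A set is *rainbow* if its elements have distinct colours. Following Terao [T], a partition is *nice* if every rainbow set is independent and every nonempty flat has a colour that occurs in it exactly once. An arrangement is nice if it has a nice partition.

### Previous results

- Hoge and Röhrle [HR1] proved that an irreducible reflection arrangement $\mathcal A(W)$ is nice if and only if it is supersolvable or $W=G(r,r,3)$. It is inductively factored if and only if it is supersolvable.
- Möller and Röhrle [MR] classified the nice restrictions of reflection arrangements.
- Liang, Wang and Zhao [LWZ1] described the nice partitions of graphic arrangements.
- Bailey [B] treated several families of subarrangements of type $B$. Liang, Wang and Zhou [LWZ2] recently proved his conjecture in a strong form: every nice partition of a subarrangement of $\mathcal A(G(2,1,\ell))$ is an inductive factorization.

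### Three operations

Let $\mathcal B$ be a partitioned arrangement in a space of forms $E_0$. *New variables* are forms that are independent modulo $E_0$. A nonempty finite set of vectors $L\subset E_0$ is *admissible* if $\lambda-\lambda'\in\mathcal B$ for all distinct $\lambda,\lambda'\in L$. Each operation keeps the blocks of $\mathcal B$ and adds new ones.

**Simple extension.** Take a new variable $y$ and an admissible $L$. Add the block $\{y-\lambda:\lambda\in L\}$. This operation alone generates the supersolvable arrangements.

**Twisted extension.** Take new variables $y_1,\dots,y_k$, an admissible $L$ with $0\notin L$, and:

- a graph $G$ on $\{1,\dots,k\}$ in which, for each $i<k$, the set $N(i)$ of larger neighbours of $i$ is a nonempty clique;
- a set $\Theta$ of forms $y_k-\zeta y_j$, with $1\le j\le k$, $\zeta\ne0,1$ and $\zeta L=L$, such that the span of any two of them contains $y_i-y_{i'}$ for some edge $ii'$ of $G$.

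Add the blocks
$$P_i=\{y_i-\lambda:\lambda\in L\}\cup\{y_i-y_j:j\in N(i)\}\quad(i<k),\qquad P_k=\{y_k-\lambda:\lambda\in L\}\cup\Theta .$$

**Ceva extension.** For a subgroup $\mu_m\subset\mathbb K^*$ of order $m\ge2$, put
$$\mathcal C_m=\{x-\zeta y,\ x-\zeta z,\ y-\zeta z:\zeta\in\mu_m\},\qquad \mathcal C_m^+=\mathcal C_m\cup\{z\}.$$
Over $\mathbb C$ we have $\mathcal C_m=\mathcal A(G(m,m,3))$. The *standard partition* of either arrangement has blocks
$$\{x-y\},\qquad T=\{x-\zeta y:\zeta\ne1\}\cup\{x-z,\ y-z\},\qquad Z=\text{the rest}.$$
For $\mathcal C_m$ it comes from [HR1]. A Ceva extension takes $m\ge3$, a form $d\in\mathcal B$ and new variables $y,z$. It sets $x=y+d$ and adds the blocks $T,Z$ of $\mathcal C_m$ or $\mathcal C_m^+$.

### New results

Call an arrangement *monomial* if, in suitable coordinates, each form involves at most two variables. This includes all subarrangements of $\mathcal A(G(r,p,\ell))$ and of its restrictions.

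**Theorem 1.** *Let $\mathcal A$ be a subarrangement of $\mathcal A(W)$, where $W$ is an irreducible complex reflection group of rank at least 5, or let $\mathcal A$ be a monomial arrangement over any field. A partition of $\mathcal A$ is nice if and only if it is obtained from the empty arrangement by simple, twisted and Ceva extensions.*

**Theorem 2.** *Let $\mathcal A$ be as in Theorem 1, and nice.*

1. *$\mathcal A$ is free.*
2. *The following are equivalent: $\mathcal A$ is inductively factored; $\mathcal A$ is inductively free; no localization of $\mathcal A$ is isomorphic to $\mathcal C_m$ with $m\ge3$.*
3. *If $\mathcal A$ contains no copy of any $\mathcal C_m$ with $m\geq 3$, then every nice partition is an inductive factorization. This applies whenever $\mathcal A$ is real, in particular in types $E_6,E_7,E_8$.*

**Theorem 3.** *Let $r\ge2$ and $\ell\ge3$. Put $\varepsilon=0$ for even $r$ and $\varepsilon=1$ for odd $r$. The largest size of an irreducible nice subarrangement of $\mathcal A(G(r,r,\ell))$ is*
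$$\binom\ell2+\max(3r-3,\ \ell-\varepsilon).$$

Theorem 1 extends the classification of [HR1] from $\mathcal A(W)$ to all its subsets. Theorem 2 extends [LWZ2] from $r=2$ to all $r$ and to five exceptional groups, and identifies the obstruction that then appears. Since $|\mathcal A(G(r,r,\ell))|=r\binom\ell2$, Theorem 3 is a sharp form of the result of [HR1] that this arrangement is not nice for $\ell\ge4$. The only irreducible groups whose subarrangements we do not treat are $G_{23},\dots,G_{32}$, of ranks 3 and 4.

## 2. The extensions preserve niceness

A nice partition has the following properties.

- **(N1)** A flat of rank $k$ has exactly $k$ colours, and its induced partition is nice. The Poincaré polynomial is $\prod_P(1+|P|t)$, the product being over the blocks [T].
- **(N2)** If $a\ne b$ have the same colour, their line contains exactly one form $a*b$ of another colour.
- **(N3)** For $k\ge1$, a space of dimension at most $k$ cannot contain two forms from each of $k$ different blocks.
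- **(N4)** Each irreducible component is a union of blocks, exactly one of which is a singleton.
- **(N5)** If deleting a block $P$ lowers the rank, then $\mathcal A$ is a simple extension of $\mathcal A\setminus P$.

(N2) and (N3) follow from (N1) and the definition. (N4) follows from (N1), (N2) and Crapo's theorem [C] that $-1$ is a simple root of the Poincaré polynomial of an irreducible arrangement. In (N5), $\mathcal A\setminus P$ is a flat by (N1). Fix $y\in P$ and write the forms of $P$ as $y-\lambda$ with $\lambda$ in the span of that flat. These $\lambda$ form an admissible set by (N2).

Call a form $h$ in a block $P$ *distinguished* if restriction to $\ker h$ maps $\mathcal A\setminus P$ bijectively onto the restricted arrangement $\mathcal A^h$. Suppose that $h$ is distinguished and that the induced partitions of $\mathcal A\setminus\{h\}$ and $\mathcal A^h$ are nice. Then the partition of $\mathcal A$ is nice [HR2, Thm. 3.5]. If these two arrangements are also free, their nonzero exponents are the block sizes, so $\mathcal A$ is free by Terao's addition theorem [OT, Thm. 4.51].

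*Inductive factorizations* are the partitions generated from the empty ones by this addition step. An arrangement that has one is *inductively factored*, and it is then inductively free [JP, HR2].

**Lemma 4.** *Let $\mathcal A$ be an extension of a nicely partitioned $\mathcal B$. Then the partition of $\mathcal A$ is nice, and $\mathcal A$ is free if $\mathcal B$ is. Simple and twisted extensions also preserve inductive factorizations.*

*Proof.* In a simple extension, each $y-\lambda$ is distinguished, with restriction $\mathcal B$. Induct on $|L|$.

For a twisted extension, induct on $k+|\Theta|$. If $k=1$, it is the simple extension given by $L$ or by $L\cup\{0\}$. In the latter case $\Theta\neq\emptyset$, and $L\cup\{0\}$ is admissible because $\lambda-\zeta\lambda\in\mathcal B$ for $\lambda\in L$.

Let $k\ge2$. If no form of $\Theta$ involves $y_1$, then $\mathcal A$ is a simple extension of the twisted extension given by $(G-1,\Theta)$, with admissible set $L\cup\{y_j:j\in N(1)\}$.

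Otherwise take $\theta=y_k-\zeta y_1\in\Theta$. Deleting $\theta$ gives a smaller twisted extension. The substitution $y_1=\zeta^{-1}y_k$ fixes $\mathcal B,P_2,\dots,P_{k-1}$ and maps $P_1$ bijectively onto
$$\{y_k-\lambda:\lambda\in L\}\cup\Theta',\qquad \Theta'=\{y_k-\zeta y_j:j\in N(1)\}.$$
These are the blocks of the twisted extension given by $(G-1,\Theta')$. They exhaust $\mathcal A^\theta$, because every other form of $\Theta$ has the same restriction as some edge form $y_i-y_{i'}$. So $\theta$ is distinguished, and induction applies.

The standard partition of $\mathcal C=\mathcal C_m$ or $\mathcal C_m^+$ is nice. Indeed, its lines are the three coordinate lines, the triples $\{x-\zeta y,\ y-\eta z,\ x-\zeta\eta z\}$ and, for $\mathcal C_m^+$, the pairs $\{z,x-\zeta y\}$. Each has two colours, one of which occurs once.

In a Ceva extension the spans of $\mathcal B$ and $\mathcal C$ meet in $\mathbb Kd$, so rainbow sets are independent. A flat that meets $\mathcal B$ inherits a colour occurring once from $\mathcal B$. Any other flat is a flat of $\mathcal C$. So the partition is nice.

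By Saito's criterion [OT, §4.2], $\mathcal C_m$ is free with basis $\sum x\partial_x$, $\sum x^{m+1}\partial_x$, $\sum(yz)^{m-1}\partial_x$ (cyclic sums). Also $\mathcal C_m^+$ is free, being a twisted extension of $\{z\}$ with $k=2$ and $L=\mu_mz$.

If $\mathcal B$ is free, choose homogeneous bases of logarithmic derivations for $\mathcal B$ and $\mathcal C$, each consisting of the Euler derivation and derivations that kill $d$. Extend the latter by zero on the other variables. Together with the Euler derivation of $\mathcal A$, they are logarithmic and independent, and their degrees sum to $|\mathcal B|+|\mathcal C|-1=|\mathcal A|$. So $\mathcal A$ is free. ∎

## 3. Monomial arrangements

We use the gain-graph picture of [Z]. The variables $x_v$ are indexed by a set $V$ of vertices. A form $x_u-ax_v$ with $a\neq 0$ is a *link* $uv$, and $x_v$ is a *loop*. For $X\subseteq V$, let $E(X)$ be the flat of forms that involve only variables from $X$.

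If a set of forms has a connected graph on $X$ and rank less than $|X|$, then after rescaling the variables it consists of differences $x_u-x_v$. Setting one variable to zero then gives an isomorphic monomial arrangement. So an irreducible monomial arrangement of rank $n$ can be written in $n$ variables.

**Proposition 5.** *A nicely partitioned irreducible monomial arrangement of rank $n\ge2$ is a simple, twisted or Ceva extension of a proper flat $\mathcal B$. In the Ceva case, $\mathcal B$ is the graphic arrangement of a connected chordal graph.*

### 3.1. The shape of a block

We use the following consequence of (N2) repeatedly. If links $vu$ and $vw$, with $u\ne w$, have the same colour, then the link $uw$ obtained by eliminating $x_v$ lies in $\mathcal A$ and has another colour.

Give the loop $x_v$ the two ends $v$ and $\infty$. By (N2), any two forms of a block share an end. So a block with at least two forms is of exactly one of the following kinds (compare [LWZ2, Lemma 3.2] for signed graphs).

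- A *ground block* has at least two loops. If it also has a link, then it has exactly two loops, and all its links join their vertices.
- A *triangular block* consists of links on the three sides of a triangle, with each side occurring.
- A *bundle* consists of links with the same two ends.
- A *star at $v$* consists of forms involving $x_v$, not all with the same ends.

**Lemma 6.** *Let $T$ be a triangular block. Its vertices can be named $p,q,z$ and rescaled so that $E(p,q,z)$ is $\mathcal C_m$ or $\mathcal C_m^+$ in the variables $x_p,x_q,x_z$, with $m\ge2$ and with the standard partition $\{d\},T,Z$. The block containing $Z$ is a star at $z$. If $m\ge3$, that block equals $Z$.*

*Proof.* The plane has three colours: $T$, that of a single form $d$, and a third colour $Z$. By (N2), each side has a link outside $T$. Name the vertices so that $d\in E(p,q)$. All other forms of this line lie in $T$. So $d$ is a link, and $p,q$ have no loops.

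If $b,c\in T$ lie on $pz$ and $qz$, then $b*c=d$. Hence $b$ and $c$ are unique. Rescale so that $d=x_p-x_q$, $b=x_p-x_z$ and $c=x_q-x_z$. Write the links of the plane as
$$x_p-\alpha x_q\ (\alpha\in I),\qquad x_p-\beta x_z\ (\beta\in J),\qquad x_z-\gamma x_q\ (\gamma\in J').$$
Applying (N2) to $T$ gives $I\subseteq J\cap J'$. Applying it to $Z$ gives $(J\setminus\{1\})(J'\setminus\{1\})\subseteq I$. For $\alpha\in I\setminus\{1\}$ we obtain $\alpha J\subseteq I$ and $\alpha J'\subseteq I$. So $I=J=J'$, and this set is a finite group $\mu_m$. The block containing $Z$ has links on $pz$ and $qz$ but none on $pq$, so it is a star at $z$.

Suppose that $m\ge3$ and that this block contains a link $zw$ with $w\ne p,q$. Then there are at least two links on each of $wp$ and $wq$. The flat $E(p,q,z,w)$ has colours $T$, $Z$, the colour $Q$ of $d$, and one more colour $Q'$. Both $E(w,p)$ and $E(w,q)$ have the colours $Q,Q'$. So the colour that occurs once in $E(p,q,z,w)$ is $Q'$, and its form is $x_w$. Then $Q$ is triangular with several links on each of two sides, contrary to the first part. ∎

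From now on, $\mathcal A$ is as in Proposition 5, $|V|=n$, and $\{e\}$ is the singleton block.

### 3.2. Owners

A star at $v$ is *owned* by $v$. For a bundle $P$ on $uv$, write $E(u,v)=P\cup\{f\}$. If $f$ is a link, its block is neither a ground block nor a bundle, and it is not triangular by Lemma 6. So, after possibly exchanging $u$ and $v$, one of these rules applies:

- If $f$ is the loop $x_u$, or a link in a star at $u$, then $v$ owns $P$.
- If $f=e$ is a link, let either end own $P$.

A vertex also owns the forms in its blocks.

**Lemma 7.** *Every vertex that is not an end of $e$ owns a block.*

*Proof.* Suppose that such a vertex $u$ owns nothing. By (N1), some block misses $E(V\setminus\{u\})$. It must be a bundle on some $uv$, owned by $v$, with $f=x_u$. The block $T$ of $x_u$ is then a ground block. By Lemma 6, $u$ lies on no triangular block: a vertex of such a block that carries a loop owns a star. Hence every link $tu$ lies in $T$ or is owned by $t$.

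Let $X$ consist of $u$ and its neighbours. For every other loop $x_t\in T$, the link $x_t*x_u$ is owned by $t$. Hence $T\subseteq E(X)$, and every $t\in X\setminus\{u\}$ owns a block containing a link $tu$. By (N2), that block lies in $E(X)$. These $|X|$ blocks contradict (N3). ∎

There are $n$ blocks. If $e$ is a loop, let its vertex own it. If $e$ is a link, Lemma 7 accounts for all but one of the other blocks, so some end $o'$ of $e$ owns nothing. Let $o'$ own $e$, and call the other end $o$. Exactly one of four cases now holds.

1. Every vertex owns exactly one block.
2. There is a ground block $T$.
3. Some vertex $z\ne o,o'$ owns two blocks.
4. There is a triangular block $T$.

In Cases 2–4, $e$ is a link and $o$ owns nothing. Apart from the stated exception, every other vertex owns exactly one block and every block has an owner.

Write $v\to w$ if $v$ owns a link $vw$. Along a directed cycle $v_0\to\dots\to v_k=v_0$, choose multiples $y_i$ of $x_{v_i}$ so that its links are $y_i-y_{i+1}$. These links are rainbow, hence independent. Therefore
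$$y_k=\zeta_0y_0\quad\text{with }\zeta_0\ne1.\tag{1}$$

### 3.3. Removing a strong component

**Lemma 8.** *Let $\emptyset\ne Y\subseteq V$. Suppose that each vertex of $Y$ owns exactly one block, and that these blocks contain every form involving a variable from $Y$. Then $\mathcal A$ is a simple or twisted extension of a proper flat.*

*Proof.* Let $S$ be a strong component of the digraph on $Y$ with no entering arc. The blocks owned by $S$ form the complement of $\mathcal B=E(V\setminus S)$. If $|S|=1$, apply (N5). So let $|S|\ge2$.

*A spanning cycle.* We use the insertion argument familiar from locally semicomplete digraphs [BJ]. Some vertex of $S$ owns just one form of $E(S)$, and this form is a link. Take a longest directed cycle $v_0\to\dots\to v_k=v_0$ in $S$ through this vertex, numbered so that the vertex is $v_{k-1}$.

If the cycle misses part of $S$, then $v_i\to w$ for some $w\in S$ off the cycle and some $i\le k-2$. Take $i$ maximal for this $w$. By (N2), $w$ and $v_{i+1}$ are adjacent, so $w\to v_{i+1}$. Inserting $w$ gives a longer cycle. Hence the cycle covers $S$. Choose the $y_i$ as in (1).

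*Claim: for $1\le i<k$, every form of $E(S)$ owned by $v_i$ is $y_i-y_j$ with $i<j\le k$.*

This holds for $i=k-1$, and we induct downwards. By induction, $v_{i+1}$ owns no loop and no link to any of $v_1,\dots,v_i$. So $E(v_i,v_{i+1})$ has one colour and consists of $y_i-y_{i+1}$ alone. Any other form of $E(S)$ owned by $v_i$ is therefore $y_i-ay_j$ with $a\neq0$, $0\le j<k$ and $j\ne i,i+1$. By (N2), $y_{i+1}-ay_j\in\mathcal A$.

If $v_{i+1}$ owns this link, induction gives $ay_j=y_h$ with $i+1<h\le k$, as required. Otherwise $v_j$ owns it, and $j<i$ by induction. Combining it with $y_j-y_{j+1}$ gives $y_{i+1}-ay_{j+1}$, which $v_{j+1}$ must own. Continuing, we reach $y_{i+1}-ay_i$, so $a=1$. But then $y_j-y_{j+1},\dots,y_{i-1}-y_i,\ y_i-y_j$ are dependent and have distinct colours. This proves the claim.

The forms in the claim define a graph $G$ on $\{1,\dots,k\}$ with $i+1\in N(i)$. They have rank $k-1$ and $k-1$ colours, so they form a flat. By (N2), each $N(i)$ is a clique.

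Let $\Theta$ be the rest of $E(S)$; it is owned by $v_k$. Its links are $y_k-\zeta y_j$ with $\zeta\ne1$, since they lie outside the flat just found. A loop in $\Theta$ can be written $y_k-\zeta_0y_k$. By (N2), the span of any two forms of $\Theta$ contains an edge form of $G$.

Let $L_i$ be the set of nonzero multiples $\lambda$ of variables outside $S$ with $y_i-\lambda\in\mathcal A$. By (N2) and (1),
$$L_0\subseteq L_1\subseteq\dots\subseteq L_k=\zeta_0L_0 .$$
So these finite sets all equal one set $L$, and $\zeta_0L=L$. Likewise, a link $y_k-\zeta y_j\in\Theta$ gives $\zeta^{-1}L\subseteq L$, so $\zeta L=L$. For distinct $\lambda,\lambda'\in L$, the form $(y_1-\lambda)*(y_1-\lambda')$ is not owned by $v_1$. It therefore equals $\lambda-\lambda'$ and lies in $\mathcal B$.

If $L\ne\emptyset$, we have a twisted extension of $\mathcal B$. If $L=\emptyset$, then $S=V$ by irreducibility, and (N5) applies to the block $\Theta$. ∎

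This settles Case 1, with $Y=V$.

### 3.4. Preparation for Cases 2 and 4

Let $\Sigma$ be the set of vertices involved in $T$. Any two of them are joined by an owned link, by (N2) or Lemma 6. Hence any two adjacent vertices are joined by an owned link.

Let $X$ be the set of vertices reachable from $\Sigma$ by directed paths, including $\Sigma$ itself. The flat $E(X)$ contains $T$ and the blocks owned by $X$. By (N3), one of these is $\{e\}$, so $o',o\in X$. If $X\ne V$, Lemma 8 applies to $V\setminus X$. So assume that *every vertex is reachable from $\Sigma$*.

Choose $U\supseteq\{o,o'\}$ maximal with these two properties:

- no arc leaves $U$;
- after rescaling, the forms owned by $U$ are the differences $x_u-x_v$ along the edges of a connected chordal graph $\Gamma$ on $U$.

The set $\{o,o'\}$ has both properties. If $U=V$, then (N5) applies to $T$. So assume $U\ne V$. For $u\in U$ and $v,v'\notin U$ we have:

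- **(a)** If $v\to v'$ and $v\to u$, then $v'\to u$. Indeed, $v'$ and $u$ are adjacent by (N2).
- **(b)** If $|E(u,v)|\ge2$, then $E(u,v)$ meets $T$. Indeed, it has two colours, and $u$ owns nothing in it.

Let $D$ be a strong component of the digraph on $V\setminus U$ from which arcs lead only into $D\cup U$. By (N3), some arc leads from $D$ to $U$. One of the following holds.

- **(D1)** $D=\{v\}$, and $v$ owns two forms of $E(u,v)$ for some $u\in U$.
- **(D2)** $|D|\ge2$, and every out-neighbour $u\in U$ of $D$ is joined to some $v\in D$ by two links.
- **(D3)** $T$ has a link with both ends in $U$.

To see this, first let $D=\{v\}$, and suppose that (D1) and (D3) fail. Then $v$ owns no loop, and it owns one link to each out-neighbour. By (N2), these neighbours form a clique of $\Gamma$, and the links become differences after rescaling $x_v$. This contradicts the maximality of $U$.

Now let $|D|\ge2$, and let $u\in U$ be an out-neighbour of $D$. By (a), every vertex of $D$ owns a link to $u$. Suppose each has only one link to $u$. Then (N2) carries a link $y_0-cx_u$ around a directed cycle in $D$ to $y_k-cx_u$. By (1), this is a second link, a contradiction.

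### 3.5. Case 2

Since every vertex is reachable from $\Sigma$, we have $\Sigma\not\subseteq U$. This excludes (D3). Take $u,v$ as in (D1) or (D2).

Suppose $u\in\Sigma$. Take a shortest directed path from $\Sigma$ to $D$. It avoids $U$, and its first vertex has an arc to $u$. Let $X$ consist of $u$, this path and $D$. By (a), every vertex of $X\setminus\{u\}$ has an arc to $u$. Each of them owns a second form in $E(X)$: a link along the path, a link inside $D$, or the form given by (D1). Also $T$ has two loops in $E(X)$. This contradicts (N3).

So $u\notin\Sigma$. Then $v$ owns two forms of $E(u,v)$, and (b) gives $x_v\in T$. These two forms are therefore links. Their block is not a bundle, since such a bundle would be owned by $u$. So it contains a link $vw$ with $w\ne u$, and (N2) gives two links $uw$.

The plane $E(u,v,w)$ has the colour $T$, the colour owned by $v$, and a third colour $Q$. The line $E(u,w)$ has colours $T$ and $Q$. So $x_w\in T$, and both links $uw$ lie in $Q$. This again contradicts (N3).

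Thus in Case 2 one of the reductions in §3.4 applies.

### 3.6. Case 3

Let $z$ own $Z_1$ and $Z_2$. Here let $U$ be the connected component of $o$ in the graph on $V\setminus\{z\}$, and put $Y=V\setminus(U\cup\{z\})$. By (N2), each $Z_i$ lies in $E(U\cup\{z\})$ or in $E(Y\cup\{z\})$. The latter flat contains the blocks owned by $Y$, so (N3) excludes it. If $Y\ne\emptyset$, Lemma 8 now applies. So assume $V=U\cup\{z\}$.

The flat $E(U)$ has at most $|U|-1$ colours and a connected graph. After rescaling it consists of differences and has rank $|U|-1$. Thus each vertex of $U\setminus\{o\}$ has an outgoing arc in $U$. By (1), there is no directed cycle in $U$.

Call $c$ the *slope* of the link $x_u-cx_z$. Following arcs towards $o$ and applying (N2) gives:

**(c)** If $u\in U$ owns a link of slope $c$, then a directed path of positive length in $U$ leads from $u$ to a vertex whose link of slope $c$ is owned by $z$.

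By (N2), links of $Z_i$ to different vertices have equal slopes. So if $Z_i$ has several slopes, it lies in one line $E(u_i,z)$.

Suppose this happens for both $i$. Then $u_1\ne u_2$ by (N3). The remaining form $f_i$ of $E(u_i,z)$ is a link owned by $u_i$. If $Z_i$ is a bundle, this follows from the ownership rule, since $U$ has no loops. Otherwise $x_z\in Z_i$, so $f_i$ is a link outside $Z_1\cup Z_2$. By (c), each of $u_1,u_2$ is reachable from the other within $U$, a contradiction.

So we may assume that $Z_1$ has a single slope $c$. The arrangement is also monomial in the variables $x_z$ and $x_u-cx_z$ ($u\in U$). In these variables $Z_1$ is a ground block, so Case 2 applies.

### 3.7. Case 4

Use the notation of §3.4 and Lemma 6, with $p$ owning $d$. Since $z\to p$ and $z\to q$, every vertex is reachable from $z$. Hence $z\notin U$.

We claim that $p\in U$. Otherwise (D3) fails, and by (b) the vertices in (D1) or (D2) satisfy $u=q$ and $v\in\{p,z\}$. In (D1), $v\ne p$, because $p$ owns only $d$ in $E(p,q)$. Also $v\ne z$, because $z\to p\notin D\cup U$. In (D2), we get $p\in D$, and $q$ is the only out-neighbour of $D$ outside $D$. Then $E(D\cup\{q,z\})$ contains $T$, the blocks owned by $D$, and two forms owned by $z$. This contradicts (N3). So $p\in U$, and hence $q\in U$.

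If $m\ge3$, the only out-neighbours of $z$ are $p$ and $q$, by Lemma 6. So $V=U\cup\{z\}$, and $\mathcal A$ is a Ceva extension of the graphic arrangement of $\Gamma$.

Let $m=2$. Then $T=\{x_p+x_q,\ x_z+x_p,\ x_z+x_q\}$ after rescaling $x_z$, and $z$ owns $x_z-x_p$ and $x_z-x_q$. Apply (N2) along directed paths from $z$. After rescaling, every $v\notin U\cup\{z\}$ owns $x_v-x_p$ and $x_v-x_q$. By (b), $E(v,p)$ and $E(v,q)$ contain nothing else.

If $v\notin U$ owns a link $x_v-ax_w$ with $w\ne p,q$, then $x_p-ax_w\in\mathcal A$. So $a=1$ if $w\ne z$, and $a=\pm1$ if $w=z$. Put $x_{z'}=-x_z$. We have shown that every form other than $x_p+x_q$ is a difference $x_v-x_w$ with $v,w\in V\cup\{z'\}$.

Put $t_v=x_v-(x_p+x_q)/2$ for $v\in V\cup\{z'\}$. Then $t_q=-t_p$ and $t_z+t_{z'}=-(x_p+x_q)$. So the $t_v$ with $v\ne q$ are $n$ coordinates in which $\mathcal A$ is monomial.

In these coordinates, several links can join only a pair containing $p$, or the pair $zz'$. By Lemma 6, a triangular block would have vertices $p,z,z'$. Their flat is the original $E(p,q,z)$. There $d$ is now a loop, every form of $T$ involves $t_{z'}$, and every form of $Z$ involves $t_z$. So no block is triangular, and one of Cases 1–3 applies. This proves Proposition 5. ∎

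## 4. The exceptional groups of rank at least 5

Let $W$ be $E_6,E_7,E_8,G_{33}$ or $G_{34}$. By the tables of parabolic subgroups [OT, App. C], an irreducible flat of $\mathcal A(W)$ has type

- $A_2$ in rank 2;
- $A_3$ or $G(3,3,3)$ in rank 3;
- $A_4$, $D_4$ or $G(3,3,4)$ in rank 4.

In particular, lines have at most three forms, and irreducible flats of rank 4 are monomial.

**Proposition 9.** *Every nicely partitioned $\mathcal A\subseteq\mathcal A(W)$ is built by simple extensions, twisted extensions, and Ceva extensions with $\mathcal C_3$.*

*Proof.* **Step 1: three forms of one colour.** Such forms $a,b,c$ are independent. Their plane $\Pi$ in $\mathcal A$ also contains $a*b$, $a*c$ and $b*c$, and it is irreducible. If the corresponding plane of $\mathcal A(W)$ has type $A_3$, then $a,b,c$ form a star in the graph $K_4$. So the three products lie on a line.

Otherwise $\Pi\subseteq\mathcal C_3$, whose matroid is the affine plane of order 3. Subsets of that plane with 6, 7, 8 points have at most 3, 5, 8 three-point lines, respectively. So the quadratic coefficient of their Poincaré polynomial is at least 12, 16, 20. Block sizes $1,s,t$ would give $s+t+st\le11,15,19$. Hence $\Pi=\mathcal C_3$, with block sizes $1,4,4$.

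Whenever $\Pi$ is written as $E(p,q,z)$ in monomial coordinates, each side has three links. Let $d$ be the form whose colour occurs once. The other two links on its side have one colour $T$. This colour has a link on a second side, and the line through that link and $d$ gives one on the third side. So $T$ is triangular, and $\Pi$ has the standard partition $\{d\},T,Z$.

Moreover, $T$ and $Z$ are whole blocks of $\mathcal A$. A further form of either colour would span with $\Pi$ an irreducible flat of rank 4. This flat is monomial in four variables. Since $\Pi$ is not graphic, it involves only three of them, and we contradict Lemma 6.

Call $\{T,Z\}$ a *Ceva pair* with *anchor* $d$. Call a block *ordinary* if it has at least two forms and lies in no Ceva pair.

**Step 2: ordinary blocks.** The forms of an ordinary block $P$ can be scaled so that $a*b=a-b$ for all $a\ne b$ in $P$. To do so, fix $a$ and scale each $b$ accordingly. By Step 1, $b*c$ then lies in $\langle b,c\rangle\cap\langle a-b,a-c\rangle=\langle b-c\rangle$. This scaling is unique up to a common factor.

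By the count in Step 1, $\mathcal C_3$ contains no copy of $A_3$. So every copy of $A_3$ in $\mathcal A(W)$ is a whole plane. It follows that any four forms $a,b,c,d$ of $P$ are independent. It also follows that $a-b$ and $c-d$ form a two-element line, so they have different colours.

Colour each edge $ab$ of the complete graph on $P$ by the colour of $a-b$. Every triangle has exactly two colours, and every colour class is a star. Take a largest class, with centre $\alpha$. If it missed a vertex $w$, then $w\alpha$ and all the edges from $w$ to its leaves would share a colour, giving a larger class. Hence there are a form $\alpha_P\in P$ and a block $P^+\ne P$ such that
$$\beta-\alpha_P\in P^+\qquad\text{for all }\beta\in P\setminus\{\alpha_P\}.\tag{2}$$

**Step 3: cycles of the map $P\mapsto P^+$.** Let $P_0,P_1,\dots$ run through a cycle of $k$ ordinary blocks, and put $\alpha_i=\alpha_{P_i}$. The space $R=\langle\alpha_0,\dots,\alpha_{k-1}\rangle$ has dimension $k$ and meets just these blocks. Number them so that $P_{k-1}\cap R=\{\alpha_{k-1}\}$.

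The vectors in (2) already satisfy the scaling rule of Step 2 among themselves. So we can scale the $P_i$ successively to make (2) hold for vectors. Then $P_{i+k}=\zeta P_i$ and $\alpha_{i+k}=\zeta\alpha_i$ for one scalar $\zeta$.

Starting from $\beta\in P_i$, subtract $\alpha_i,\alpha_{i+1},\dots$ in turn, stopping if the current vector in $P_j$ is $\alpha_j$. Call $\beta$ *short* if the process stops. Short vectors lie in $R$.

Let $M_i$ be the set of other vectors of $P_i$. Then $M_i-\alpha_i\subseteq M_{i+1}$, with equality by periodicity. By (N3), $M_0\not\subseteq R$. With $\sigma=\alpha_0+\dots+\alpha_{k-1}\ne0$, we have $\zeta M_0=M_0-\sigma$. Summing the elements of both sides shows that $\zeta\ne1$.

Put $y_0=\sigma/(1-\zeta)$, $y_{i+1}=y_i-\alpha_i$ and $L=y_0-M_0$. Then $y_1,\dots,y_k$ is a basis of $R$, and
$$y_k=\zeta y_0,\qquad M_i=y_i-L,\qquad \zeta L=L.$$
Any set of at most four forms of $P_0$ is independent. This forces $\zeta=-1$ and $L=\{\pm\lambda\}$ with $\lambda\notin R$. The form $\lambda$ lies in $\mathcal A$ by Step 2, and it lies in no $P_i$. Call it the *anchor* of the cycle.

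For $0\le i<k$, the process for a short vector of $P_i$ stops at $P_{k-1}$ at the latest. So that vector is $y_i-y_j$ with $i<j\le k$, and $y_h-y_j\in P_h$ for $i\le h<j$. Thus the short vectors of $P_1,\dots,P_{k-1}$ define a graph $G$ whose sets $N(i)$ are nonempty cliques. Those of $P_0$ are $-(y_k+y_j)$, and any two of them differ by an edge form of $G$. So the blocks of the cycle have exactly the form required for a twisted extension with $L=\{\pm\lambda\}$.

**Step 4: ordering the extensions.** Group the blocks into *nodes*. The *large* nodes are the Ceva pairs and the cycles of Step 3. Every remaining block is a *small* node.

The *successor* of a large node is the node containing its anchor. The successor of an ordinary small node $P$ is the node containing $P^+$. Singleton blocks have no successor. By independence of rainbow sets, a large node lies in the span of its anchor and any transversal of its blocks.

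Suppose that the successor map has a cycle. It contains a large node, by the definition of nodes. Choose $\alpha_P$ from each small node $P$ on it. By repeated use of (2), the anchor of each large node on it lies in the span of these forms and at most one form of the next large node. Choose a transversal of that next node containing this form.

The span of all the chosen forms contains the anchors, hence the large nodes of the cycle, and hence by (2) its small nodes. We chose one form per block, so this contradicts (N3).

We can therefore order the nodes so that each comes after its successor. Inductively, the union $\mathcal B$ of the earlier nodes is spanned by a transversal, so it is a flat by (N1). A transversal of the next node is independent modulo the span of $\mathcal B$. A small node then gives a simple extension, by Step 2 if it is ordinary. A cycle gives a twisted extension, and a Ceva pair gives a Ceva extension. ∎

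## 5. Proofs of the theorems

**Proof of Theorem 1.** Lemma 4 gives sufficiency. For monomial arrangements, necessity follows from (N4) and Proposition 5, by induction on the rank. By the Shephard–Todd classification, an irreducible group of rank at least 5 is some $G(r,p,\ell)$ or one of the five groups of Proposition 9. ∎

**Proof of Theorem 2.** Parts 1 and 3 follow from Theorem 1 and Lemma 4. A real arrangement contains no $\mathcal C_m$ with $m\ge3$, by the Sylvester–Gallai theorem, since $\mathcal C_m$ has no two-element line.

For part 2, recall that inductively factored arrangements are inductively free. Inductive freeness passes to localizations [HRS]. For $m\ge3$, the arrangement $\mathcal C_m$ is not inductively free: its exponents are $1,m+1,2m-2$, while every restriction to a hyperplane has exponents $1,m$.

It remains to show that $\mathcal A$ is inductively factored if it has no localization $\mathcal C_m$ with $m\ge3$. By Lemma 4, it suffices to build the arrangement, with any partition, by simple and twisted extensions. For the five exceptional groups, Proposition 9 does this.

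In the monomial case, we use induction and Proposition 5. The only remaining situation is a Ceva extension, with $\mathcal C_m^+$, of the arrangement of a connected chordal graph along an edge $d$. Here we begin instead with $\mathcal C_m^+$, which is a twisted extension of a single form. A chordal graph can be built from any of its edges by adding vertices whose neighbours form cliques [D]. These additions are simple extensions. ∎

**Proof of Theorem 3.** Let $f(\ell)$ be the stated number, and let $\mathcal A\subseteq\mathcal A(G(r,r,\ell))$ be irreducible and nice. We prove $|\mathcal A|\le f(\ell)$ by induction, starting from the trivial case $\ell=2$.

We may assume that every variable occurs. If the rank is less than $\ell$, then $|\mathcal A|\le\binom\ell2$. Otherwise we follow Section 3, stopping before any change of coordinates other than rescaling. There are no loops, so Case 2 does not occur.

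*Suppose Lemma 8 applies.* If $S=\{v\}$, then $v$ has at most one link to each vertex, by (N2). Also $E(V\setminus S)$ is irreducible, by (N4). So $|\mathcal A|\le f(\ell-1)+\ell-1\le f(\ell)$.

If $|S|\ge2$, then $L=\emptyset$, since $\lambda-\zeta_0\lambda$ would be a loop. The span condition on $\Theta$ shows that its links go either to distinct vertices or all to one vertex. So $|\mathcal A|\le\binom\ell2+\max(\ell-1,r)\le f(\ell)$.

*Case 3, with $V=U\cup\{z\}$.* Let $Z_1$ have the single slope $c$. If $Z_2$ also has a single slope, then (c) leaves at most $2(\ell-1)$ links at $z$.

Otherwise $Z_2$ is a bundle on $u_2z$, and $u_2$ owns the other link $f_2$ on this pair. By (c), $f_2$ has slope $c$. Suppose some $u\ne u_2$ has two links to $z$. Then one lies in $Z_1$, and $u$ owns one of slope different from $c$. By (c), a directed path in $U$ leads from $u$ to $u_2$. Together with $x_u-cx_z$ and $f_2$, it forms a dependent rainbow set, a contradiction. So there are at most $\ell-2+r$ links at $z$.

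In both situations $|E(U)|\le\binom{\ell-1}2$, so $|\mathcal A|\le f(\ell)$.

*Case 4.* If $U=V$, then $|\mathcal A|\le\binom\ell2+r+1$. Otherwise, for $m\ge3$ we have $|\mathcal A|\le\binom{\ell-1}2+3r-1$. For $m=2$, the number $r$ is even. Then $\mathcal A$ consists of $x_p+x_q$ and differences among $\ell+1$ symbols, excluding the loop $x_z-x_{z'}$. So $|\mathcal A|\le\binom\ell2+\ell$. Each of these bounds is at most $f(\ell)$.

*Sharpness.* Let $\mathcal K=\{x_i-x_j:1\le i<j\le\ell\}$.

- The union of $\mathcal K$ with $\mathcal C_r$ on $x_1,x_2,x_3$ arises from $\mathcal C_r$ by simple extensions. It has $\binom\ell2+3r-3$ forms.
- For fixed $1\ne\zeta\in\mu_r$, the arrangement $\mathcal K\cup\{x_\ell-\zeta x_i:i<\ell\}$ is a simple extension of $\mathcal K$. It has $\binom\ell2+\ell-1$ forms.
- For even $r$ and $\ell\ge4$, the arrangement $\mathcal K\cup\{x_\ell+x_i:i<\ell\}\cup\{x_1+x_2\}$ has $\binom\ell2+\ell$ forms. It is a twisted extension of $\{x_1-x_2\}$ with $k=\ell-1$ and $L=\{\pm(x_1-x_2)/2\}$. The variables $y_1,\dots,y_k$ are obtained by subtracting $(x_1+x_2)/2$ from $-x_\ell,x_3,\dots,x_\ell$. The graph $G$ is complete except for the edge $1k$, and $\Theta=\{y_k+y_1\}$.

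Each has a nice partition with just one singleton block, so each is irreducible by (N4). For $\ell=3$ the first example already attains $f(3)$. ∎
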